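\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\FF}{\mathbb{F}}

\title{Hypergraph Ramsey numbers with stretched exponential growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r(F,n)$ denote the Ramsey number of a fixed 3-uniform hypergraph (3-graph) $F$ versus a clique on $n$ vertices. We exhibit a 3-graph $J$ with seven vertices and seven edges for which $r(J,n)=2^{n^{1/2+o(1)}}$. More generally, for every rational $\gamma\in[1/3,1/2]$ we construct a single 3-graph $F$ with $r(F,n)=2^{n^{\gamma+o(1)}}$. Thus the exponents occurring in the growth rates of these Ramsey numbers are dense in an interval.
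\end{abstract}

\section{Introduction}

For a 3-graph $F$, the off-diagonal Ramsey number $r(F,n)$ is the least $N$ for which every 3-graph on $N$ vertices has a copy of $F$ or an independent set of size $n$. For a family $\cF$, the number $r(\cF,n)$ is defined in the same way, with a copy of any member of $\cF$ allowed. A basic question is which growth rates are possible when $F$ is fixed and $n\to\infty$.

Erd\H{o}s and Rado~\cite{ER} showed that $r(F,n)\le 2^{n^{O(1)}}$. At the bottom of this range, $r(F,n)$ is polynomial exactly when $F$ is iterated tripartite. One direction is due to Erd\H{o}s and Hajnal~\cite{EH}, and the other, conjectured in~\cite{CFGHMSVY}, to Gishboliner, Hajebi and Li~\cite{GHL}. He, Nie, Post and Verstra\"ete~\cite{HNPV} discovered that quasipolynomial growth occurs: the 3-graph $H_2$ with edges $abc,xyz,ayz,bxz,cyz$ has $r(H_2,n)=n^{\Theta(\log n)}$. Much higher up, $r(F,n)=2^{\Theta(n\log n)}$ for links of odd cycles~\cite{FH} and for long tight cycles of length not divisible by three~\cite{CFGHMSV}.

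Several lower bounds fall between these regimes. Conlon, Fox, Gunby, He, Mubayi, Suk, Verstra\"ete and Yu~\cite{CFGHMSVY} obtained $2^{\Omega(n^{2/3})}$ for tightly connected 3-graphs that are not tripartite. Conlon, He, Nie and Post~\cite{CHNP} obtained $2^{\Omega(n^{1/5})}$ for a class they call non-forward-laminar. Neither bound comes with a matching upper bound. The authors of~\cite{CFGHMSVY} asked for an example of intermediate growth, and Problem~2 of~\cite{HNPV} asks for a 3-graph whose growth rate is not polynomial, quasipolynomial or $n^{\Omega(n)}$.

We show that this gap contains a dense set of stretched exponential growth rates, each of which we determine up to logarithmic factors in the exponent. The first example has only one more vertex than $H_2$. Let $J$ be the 3-graph with edges
\[
abc,\quad acd,\quad xyz,\quad ayz,\quad bxz,\quad cyz,\quad dyz.
\]

\begin{thm}\label{thm:J}
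We have $2^{\Omega(\sqrt n)}\le r(J,n)\le 2^{O(\sqrt n\log^3 n)}$.
\end{thm}

Our main result is the following.

\begin{thm}\label{thm:main}
For every rational $\gamma\in[1/3,1/2]$ there is a 3-graph $F$ such that
\[
2^{\Omega(n^{\gamma})}\le r(F,n)\le 2^{n^{\gamma}\log^{O(1)}n}.
\]
\end{thm}

We do not obtain the classification of 3-graphs by growth rate sought in~\cite{HNPV}. Theorem~\ref{thm:main} shows that a classification which records the exponent must accommodate every rational in an interval.

The lower bounds combine the binary tree of the stepping-up construction with random labels on pairs, a device taken from~\cite{CFGHMSVY}. The closest earlier lower bound is that of~\cite{CHNP}, which also rests on a laminarity condition. For the upper bounds, we iterate the bicones of~\cite{HNPV} to find a binary tree structure inside an arbitrary $F$-free 3-graph, and then apply an argument of Erd\H{o}s and Szemer\'edi~\cite{ES}. The rational exponent comes from a linear system patterned on the balanced rooted trees of Bukh and Conlon~\cite{BC}. Much of the work lies in making one forbidden 3-graph enforce all of the structure we need.

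Throughout, logarithms are binary, $[L]=\{0,\dots,L-1\}$, and $N(xy)$ is the set of vertices forming an edge with the pair $xy$. We assume that $n$ is sufficiently large and put $h=\lceil\log n\rceil$.

\section{Proof of Theorem~\ref{thm:J}}\label{sec:J}

The lemmas of this section are used for both theorems. We first fix notation for binary words.

\begin{defn}
Order $\{0,1\}^L$ lexicographically, and index the positions of a word by $[L]$. For a word $u$ of length at most $L$, the \emph{subtree} $V_u$ is the set of words beginning with $u$. Any two subtrees are nested or disjoint. Two sets are \emph{separated} if they lie in disjoint subtrees.

Let $\delta(x,y)$ be the first position at which distinct words $x,y$ differ. Every triple can be written as $xyz$ with
\[
i=\delta(x,y)=\delta(x,z)<\delta(y,z)=j.
\]
We call $x$ its \emph{apex}, $yz$ its \emph{base}, $xy$ and $xz$ its \emph{legs}, and $(i,j)$ its \emph{type}. The triple is \emph{forward} if its apex is its largest vertex. A 3-graph on $\{0,1\}^L$ is \emph{forward} if all its edges are, and \emph{tame} if no pair is both the base of an edge and a leg of an edge.
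\end{defn}

\begin{defn}
Let $\phi$ give each pair $i<j$ in $[L]$ one of $q$ colors. Let $\lambda$ label each pair of words in $\{0,1\}^L$ either with a color or with an element of $[L]\times\{0,1\}$, the two kinds of labels being distinct. In the 3-graph $G(\phi,\lambda)$, a triple with apex $x$, base $yz$ and type $(i,j)$ is an edge if
\[
\lambda(yz)=\phi(i,j)\qquad\text{and}\qquad\lambda(xy)=\lambda(xz)=(j,x_i).
\]
Let $G^+(\phi,\lambda)$ consist of the forward edges of $G(\phi,\lambda)$.
\end{defn}

\begin{lem}\label{lem:nbhd}
Let $xyz$ be an edge of $G(\phi,\lambda)$ with apex $x$ and type $(i,j)$, where $y\in V_{u0}$ and $z\in V_{u1}$. Then $N(xz)\subseteq V_{u0}$ and $N(xy)\subseteq V_{u1}$. Every edge containing $yz$ has base $yz$ and a type $(i',j)$ with $\phi(i',j)=\phi(i,j)$.
\end{lem}

\begin{proof}
The label of a pair determines whether it can be a base or a leg, which gives the last assertion. An edge $xy'z$ has $xz$ as a leg, and the label $(j,x_i)$ forces its apex to be $x$ and $\delta(y',z)$ to be $j$. Hence $y'\in V_{u0}$. The argument for $N(xy)$ is the same.
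\end{proof}

\begin{lem}\label{lem:random}
There is an absolute constant $C$ such that the following hold for every $\phi$.
\begin{itemize}
\item[(a)] If $q=L$, then for some $\lambda$ the 3-graph $G(\phi,\lambda)$ has no independent set of size $CL^2$.
\item[(b)] For some $\lambda$, the 3-graph $G^+(\phi,\lambda)$ has no independent set of size $CL^2q$.
\end{itemize}
\end{lem}

\begin{proof}
Let $C$ be a large multiple of $4$, and let $m=CL^2$ in (a) and $m=CL^2q$ in (b). Label the pairs independently, using each color with probability $1/(2q)$ and each other label with probability $1/(4L)$. Each triple is then an edge of $G(\phi,\lambda)$ with probability $p=1/(32L^2q)$.

Fix a set $S$ of $m$ words. In (a), let $\cE$ consist of all triples in $S$. In (b), let $X$ be the larger half of $S$ in the lexicographic order. Partition the smaller half according to the value of $\delta(\cdot,\min X)$. Each of the at most $L$ classes lies in a subtree preceding all of $X$. Cut the classes into groups of size $g=m/(4L)$, discarding at most $m/4$ words in total. Let $\cE$ consist of the triples with one vertex in $X$ and two in a common group. These triples are forward, and $|\cE|=\Omega(m^3/L)$.

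Condition on one triple of $\cE$ being an edge. The expected number of other edges in $\cE$ sharing a pair with it is at most $3m/(4L^2)$ in (a), and at most $m/(16L^2)+2g/(8Lq)$ in (b). Both are at most $\rho=m/L^2\ge1$.

We apply Suen's inequality in the form of~\cite[Theorem 3]{Janson}. For events with a given dependency graph, it bounds the probability that none occurs by
\[
\exp\big(-\min\{\mu^2/(8\Delta),\ \mu/(6\nu),\ \mu/2\}\big).
\]
Here $\mu$ is the sum of the probabilities, $\Delta$ is the sum of the joint probabilities of unordered adjacent pairs, and $\nu$ is the largest sum of the probabilities of the neighbors of one event. For us, two triples are adjacent when they share a pair, so $\mu=p|\cE|$, $\Delta\le\mu\rho/2$ and $\nu\le3mp\le\rho$. In both cases $S$ is independent with probability at most
\[
\exp\Big(-\frac{\mu}{6\rho}\Big)=\exp\Big(-\frac{|\cE|}{192mq}\Big)=\exp(-\Omega(CmL)).
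\]
A union bound over the at most $2^{mL}$ sets $S$ finishes the proof.
\end{proof}

We turn to upper bounds. The next lemma is an asymmetric form of a theorem of Erd\H{o}s and Szemer\'edi~\cite{ES}, with their proof.

\begin{lem}\label{lem:ES}
Let $s\le n$ and $t$ be positive integers. A graph with $M\ge4n^{2t}$ vertices and at most $tM^2/(16s)$ edges has a clique of size $n$ or an independent set of size $s$.
\end{lem}

\begin{proof}
The set $W$ of vertices of degree at most $tM/(4s)$ has size at least $M/2$. Let $S$ be a largest independent subset of $W$, and suppose $|S|<s$. At most $M/4$ vertices have $t$ or more neighbors in $S$. So at least $M/4$ vertices of $W$ have a closed neighborhood meeting $S$ in at most $t$ vertices. There are at most $s^t\le n^t$ possible intersections, so some $n^t$ of these vertices have the same intersection $R$. If they contained an independent set $T$ of size $t+1$, then $(S\setminus R)\cup T$ would contradict the choice of $S$. Since the graph Ramsey number $r(K_n,K_{t+1})$ is at most $\binom{n+t-1}{t}\le n^t$, they contain a clique of size $n$.
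\end{proof}

\begin{defn}
Let $G$ be a 3-graph on $\{0,1\}^D$. A pair $yz$ \emph{sees} position $i$ if it is the base of an edge of type $(i,\delta(y,z))$. For $v\in\{0,1\}^D$ and $j\in[D]$, a \emph{$(v,j)$-pair} is a member of $V_{u0}\times V_{u1}$, where $u$ is the prefix of $v$ of length $j$. For $i<j$, we say that $(i,j)$ is \emph{$\eps$-heavy for $v$} if more than an $\eps$-fraction of the $(v,j)$-pairs see $i$.
\end{defn}

All of our independent sets come from the next lemma.

\begin{lem}\label{lem:key}
Let $t\ge640$ and $1\le s\le n$ be integers, and put $D=6th$ and $\eps=t/(640hs)$. Let $G$ be a tame 3-graph on $\{0,1\}^D$ with no independent set of size $n$. Suppose that the expected number of $\eps$-heavy pairs for a uniformly random word is at most $t^2/25$. Then $G$ has an independent set of size $s$. If $G$ is forward, it has one of size $ts$.
\end{lem}

\begin{proof}
Put $d=D/3=2th$. Call a word $w$ of length $i_0+1\le d$ \emph{good} if $V_w$ contains an independent set of size $s$ in which no pair sees $i_0$. Choose $i_0\in[d]$ uniformly, and then choose $w$ of length $i_0+1$ uniformly. We claim that $w$ is good with probability at least $3/4$.

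Choose a uniformly random $h$-subset $\Lambda$ of $\{d,\dots,2d-1\}$, and let $\Lambda'=\Lambda\cup\{i_0\}$. Extend $w$ to $2^h$ words of length $2d$, one position at a time. At a position in $\Lambda$, extend each current word in both ways. At any other position, extend each current word by an independent random bit. Let $U$ be the union of the subtrees of the resulting words, so that $|U|=2^{h+d}\ge8n^{2t}$.

Given $\Lambda'$, a random element of $U$ is uniform in $\{0,1\}^D$. Any fixed pair of positions lies in $\Lambda'$ with probability at most $(h/d)^2=1/(4t^2)$. Let $U'$ be the set of $y\in U$ for which no $\eps$-heavy pair lies in $\Lambda'$. The expected size of $U\setminus U'$ is at most $|U|/100$, so $|U'|\ge|U|/2$ with probability at least $49/50$.

Define a graph $\Gamma$ on $U'$ by joining $y$ and $z$ if $yz$ is the base of an edge of $G$ whose type $(i,j)$ has $i\in\Lambda'$ or $j\ge2d$. Take $y,z\in U$ independently at random. They agree in the first $2d$ positions with probability $2^{-h}\le1/s\le h\eps$. Otherwise their longest common prefix $u$ has length in $\Lambda$. Given $\Lambda'$ and $u$, the pair is uniform in $V_{u0}\times V_{u1}$, up to order. If more than an $\eps$-fraction of these pairs see some fixed $i\in\Lambda'$, then $y\notin U'$. If not, $yz$ is an edge of $\Gamma$ with conditional probability at most $h\eps$. Hence the expected number of edges of $\Gamma$ is at most $h\eps|U|^2$. By Markov's inequality, with probability at least $49/50-1/10>3/4$ we have
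\[
|U'|\ge\frac{|U|}2\ge4n^{2t}\qquad\text{and}\qquad e(\Gamma)\le10h\eps|U|^2\le\frac{t|U'|^2}{16s}.
\]

Since $G$ is tame, every clique of $\Gamma$ is independent in $G$. So Lemma~\ref{lem:ES} gives an independent set $T$ of $\Gamma$ of size $s$. No pair in $T$ sees $i_0$. Also, each triple in $U$ of type $(i,j)$ has $j\ge2d$ or $i\in\Lambda$, so $T$ is independent in $G$. This proves the claim and the first assertion.

Now let $G$ be forward. With probability at least $1/4$, the word $w$ is good and ends in $0$. For $v\in\{0,1\}^D$, put $w^i=v_0\cdots v_{i-1}(1-v_i)$. If $v$ is uniformly random then so is each $w^i$. Therefore, for some $v$, there are at least $d/4\ge t$ indices $i\in[d]$ for which $w^i$ is good and ends in $0$. Let $T_i\subseteq V_{w^i}$ be the corresponding sets. Note that $T_i$ precedes $T_{i'}$ when $i<i'$.

Suppose their union contains an edge, and let $T_i$ be the first of the sets that it meets. The edge is not contained in $T_i$. If it has two vertices in $T_i$, then this pair sees $i$. If it has just one, then that vertex is both the apex and the smallest vertex. Both are impossible, so the union is independent.
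\end{proof}

It remains to find a tree structure in a general 3-graph. We call a triple of vertex sets $(X,Y,Z)$ a \emph{box} if there is an edge $xyz$, its \emph{core}, such that
\[
X\subseteq N(yz),\qquad Y\subseteq N(xz),\qquad Z\subseteq N(xy).
\]
The following is a variant of~\cite[Lemma 2.3]{HNPV}.

\begin{lem}\label{lem:box}
Let $G$ be a 3-graph with no independent set of size $n$.
\begin{itemize}
\item[(a)] Among any $n$ disjoint vertex sets of size $m$ there are three, $X,Y,Z$, with an edge $xyz\in X\times Y\times Z$ such that each of $N(yz)\cap X$, $N(xz)\cap Y$ and $N(xy)\cap Z$ has size at least $m/n^3$.
\item[(b)] Every set $U$ of at least $n^5$ vertices contains a box whose classes have size at least $|U|/n^5$ and are disjoint from each other and from the core.
\end{itemize}
\end{lem}

\begin{proof}
Every transversal of the $n$ sets contains an edge. So some three of the sets are crossed by at least $m^3/\binom n3\ge6m^3/n^3$ edges. As long as some pair lies in at least one but fewer than $m/n^3$ of these edges, delete the edges through it. At most $3m^3/n^3$ edges are deleted, and any surviving edge proves (a). For (b), apply (a) inside $U$ with $m=\lfloor|U|/n\rfloor$ and remove the core from the three neighborhoods.
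\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:J}]
For the lower bound, take $\phi(i,j)=i$. By Lemma~\ref{lem:nbhd}, the neighborhoods of the three pairs of any edge of $G(\phi,\lambda)$ lie in three disjoint subtrees. Suppose $G(\phi,\lambda)$ contains $J$. The edge $xyz$ shows that some subtree contains $a$ and $d$ but not $b$. The edge $abc$ shows that some subtree contains $b$ and $d$ but not $a$. These subtrees are neither nested nor disjoint, a contradiction. Lemma~\ref{lem:random}(a) now gives $r(J,CL^2)>2^L$.

For the upper bound, put $t=\lceil640h\sqrt n\rceil$ and $s=n$, and define $D$ and $\eps$ as in Lemma~\ref{lem:key}. Suppose that $G$ is $J$-free, has $n^{5D}$ vertices, and has no independent set of size $n$. Starting from $U_\emptyset=V(G)$, use Lemma~\ref{lem:box}(b) to choose two classes $U_{u0},U_{u1}$ of a box inside $U_u$, for every word $u$ of length less than $D$. Keeping one vertex from each final set gives an induced subgraph on $\{0,1\}^D$.

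In this subgraph, let $ac$ be the base of an edge with apex $b$. If some $d\in N(ac)$ had $\delta(a,d)>\delta(a,b)$, then $a,c,d$ would lie in one class of a box and $b$ in another. Together with the core, they would form a copy of $J$. It follows that the subgraph is tame and that each pair sees at most one position. Thus every word has at most $D/\eps=3840h^2n\le t^2/25$ pairs that are $\eps$-heavy. Lemma~\ref{lem:key} gives an independent set of size $n$, a contradiction. Hence $r(J,n)\le n^{5D}=2^{O(\sqrt n\log^3n)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Theorem~\ref{thm:J} we may assume that $\gamma<1/2$. Write
\[
\gamma=\frac1{2+\theta},\qquad\theta=\frac k\ell,\qquad1\le k\le\ell,\qquad\gcd(k,\ell)=1.
\]
The lower bound will come from Lemma~\ref{lem:random}(b) with $q=O(L^\theta)$. We first show that a single 3-graph can encode a system of order relations and color equalities on positions. We then construct a system whose threshold is $L^\theta$ colors.

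\subsection{Encoding the tree}

The following relations between nonempty vertex sets make sense in any 3-graph.

\begin{defn}\label{def:rel}
We write
\begin{itemize}
\item $X\to Y$ if there are edges $x_iy_iz_i$, $i=1,2,3$, such that both
\[
(\{y_1,z_1\},\{y_2,z_2\},\{y_3,z_3\})\quad\text{and}\quad\big(X\cup\{x_1,x_2,x_3\},\ Y\cup\{y_1,z_1,y_2,z_2,y_3,z_3\},\ \emptyset\big)
\]
are boxes;
\item $A\parallel B$ if there is an edge $xyz$ with $\{x\}\to\{y,z\}$, $A\subseteq N(xz)$ and $B\subseteq N(xy)$;
\item $A\prec_0B$ if there is an edge $xyz$ with $A\cup\{y,z\}\parallel B\cup\{x\}$;
\item $A\prec_1B$ if there are vertices $x,y$ with $\{y\}\prec_0B\cup\{x\}$, $A\parallel\{x\}$ and $A\subseteq N(xy)$;
\item $A\prec_2B$ if there is an edge $xyz$ with $\{y,z\}\prec_1\{x\}$, $\{x,y\}\prec_1B$ and $A\subseteq N(xy)$.
\end{itemize}
A vertex $v$ is a \emph{loop} if $\{v\}\prec_1\{v\}$ or $\{v\}\prec_2\{v\}$.
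\end{defn}

These relations pass to nonempty subsets and are preserved by homomorphisms, and $\parallel$ is symmetric. Unwinding the definitions, each asserts that there are auxiliary vertices, not necessarily distinct, for which certain triples are edges. To \emph{impose} a relation on two sets in a 3-graph, we add new auxiliary vertices together with the required edges. A homomorphism from the original 3-graph extends to the enlarged one exactly when the relation holds for the images of the two sets.

\begin{lem}\label{lem:sound}
In $G^+(\phi,\lambda)$, each of the relations $A\parallel B$, $A\prec_0B$, $A\prec_1B$ and $A\prec_2B$ implies that $A$ and $B$ are separated.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:nbhd}, the classes of a box can be ordered so that, for some word $u$, the first lies in $V_{u0}$, the second in $V_{u1}$, and the third after $V_u$.

We first show that $X\to Y$ forces $X$ to lie after $Y$. Otherwise every $x_i$ precedes every $y_j$. We may assume that $y_1\in V_{u0}$ and $y_2,z_2\in V_{u1}$ for some $u$. Then $x_2$ precedes $V_{u1}$, so the edge $x_2y_2z_2$ is not forward, a contradiction.

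If $A\parallel B$, then $x$ is therefore the largest vertex of $xyz$, and hence its apex. By Lemma~\ref{lem:nbhd}, $A$ and $B$ are separated. If $A\prec_0B$, then $A\cup\{y,z\}$ and $B\cup\{x\}$ are separated. Since $xyz$ is forward, the subtree containing $A$ comes first.

If $A\prec_1B$, then $B\cup\{x\}$ lies in a subtree $W$ that comes after $y$. No $a\in A$ lies in $W$, since the edge $axy$ would not be forward. Also, $A$ lies in a subtree $W'$ not containing $x$. Neither of $W,W'$ contains the other, so they are disjoint.

If $A\prec_2B$, then $x$ is the apex of $xyz$. By Lemma~\ref{lem:nbhd}, $A$ lies in the smallest subtree containing $x$ and $y$, and this subtree is separated from $B$.
\end{proof}

The purpose of $\prec_1$ and $\prec_2$ is that the absence of loops makes our trees forward and tame, respectively.

\begin{lem}\label{lem:tree}
There is $\kappa=\log^{O(1)}n$ with the following property. Every 3-graph $G$ with at least $2^{\kappa D}$ vertices, no loop, and no independent set of size $n$ has a tame forward induced subgraph on $\{0,1\}^D$ such that $V_{u0}\prec_2V_{u1}$ holds in $G$ for every word $u$ of length less than $D$.
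\end{lem}

\begin{proof}
Since $G$ has no loop, the definition of $\prec_1$ shows that
\begin{equation}\label{eq:forward}
\text{there is no edge $xyv$ with $\{y\}\prec_0\{x,v\}$ and $\{v\}\parallel\{x\}$.}
\end{equation}
Let $P$ be a relation between sets that passes to nonempty subsets. Call $P$ \emph{abundant} if, for some $\kappa=\log^{O(1)}n$, every set $U$ with $|U|\ge2^\kappa$ contains two disjoint sets of size at least $2^{-\kappa}|U|$ that are related by $P$. Below, a \emph{large} subset of $U$ is one of size at least $2^{-\log^{O(1)}n}|U|$, and $|U|$ is always at least a suitable quasipolynomial in $n$.

If $P$ is abundant, we may split $U$ repeatedly to depth $h$, and apply Lemma~\ref{lem:box}(a) to $n$ of the final sets, trimmed to equal size. This gives the following.
\begin{itemize}
\item[$(*)$] There are disjoint $X,Y,Z\subseteq U$ and an edge $xyz\in X\times Y\times Z$ such that $X$, $Y'=N(xz)\cap Y$ and $Z'=N(xy)\cap Z$ are large. Each of the pairs $\{X,Y\cup Z\}$ and $\{Y,Z\}$ is related by $P$ in one of its two orders.
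\end{itemize}
We prove that four relations are abundant.

\medskip\noindent\textbf{Step 1.} Let $P_1(A,B)$ say that $\{x\}\to\{y,z\}$ for every edge $xyz$ with $x$ in one of $A,B$ and $y,z$ in the other. By Lemma~\ref{lem:box}(b), take two large classes $A,B$ of a box in $U$, and a box $(B_1,B_2,B_3)$ with large classes inside $B$. If every $B_i$ contains a pair with a neighbor in $A$, then $A\to B$. Otherwise, replace $B$ by a $B_i$ containing no such pair. Doing the same with the roles of $A$ and $B$ exchanged gives a pair satisfying $P_1$.

\medskip\noindent\textbf{Step 2.} Apply $(*)$ to $P_1$. Then $Y'\parallel Z'$, so $\parallel$ is abundant.

\medskip\noindent\textbf{Step 3.} Apply $(*)$ to $\parallel$. The edge $xyz$ shows that $Y\cup Z\prec_0X$. The vertices $x,y$ then show that $Z'\prec_1X$. So the conjunction $P_3$ of $\prec_0$ and $\prec_1$ is abundant. Note that $P_3$ implies $\parallel$.

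\medskip\noindent\textbf{Step 4.} Take large disjoint sets with $P_3(A,B)$, and apply $(*)$ to $P_3$ inside $A$. By~\eqref{eq:forward} we cannot have $X\prec_0Y\cup Z$. Hence $Y\cup Z\prec_1X$. As $\{x,y\}\prec_1B$, we obtain $Z'\prec_2B$. So the conjunction of $\prec_0$, $\prec_1$ and $\prec_2$ is abundant.

\medskip
Split $V(G)$ to depth $D$ using this last relation, and keep one vertex from each final set. We obtain an induced subgraph on $\{0,1\}^D$ in which every $(V_{u0},V_{u1})$ satisfies all three relations. It is forward by~\eqref{eq:forward}. Suppose that $xy$ is a leg of an edge $xyz$ with apex $x$, and is also the base of an edge with apex $v$. Both edges are forward, so $\{y,z\}\prec_1\{x\}$ and $\{x,y\}\prec_1\{v\}$. Then $\{v\}\prec_2\{v\}$, a contradiction. So the subgraph is tame.
\end{proof}

\begin{defn}
A \emph{scheme} $\Pi$ consists of a finite set of variables with a strict partial order $<$, together with a set of \emph{links} $(i,i';j)$, where $i,i'<j$. A map $\tau$ from the variables to integers is \emph{increasing} if $i<j$ implies $\tau(i)<\tau(j)$. Incomparable variables may have the same image.

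A \emph{solution} of $\Pi$ in a coloring $\phi$ is an increasing map $\tau$ into $[L]$ such that $\phi(\tau(i),\tau(j))=\phi(\tau(i'),\tau(j))$ for every link.

A 3-graph on $\{0,1\}^D$ \emph{realizes} $\Pi$ along a word $v$ if there is an increasing map $\tau$ into $\{i:v_i=0\}$ such that, for every link, some $(v,\tau(j))$-pair sees both $\tau(i)$ and $\tau(i')$.
\end{defn}

\begin{defn}
Given a scheme $\Pi$, we construct a 3-graph $F_\Pi$. Start with a vertex $v$ and a vertex $x_i$ for each variable $i$, and set $A_i=\{v\}\cup\{x_j:j>i\}$ and $B_i=\{x_i\}$. For each link $(i,i';j)$, add four new vertices $y,z,w,w'$ and the edges $wyz,w'yz$. Put $y$ into $A_j$, $z$ into $B_j$, $w$ into $B_i$ and $w'$ into $B_{i'}$. We call the tripartite 3-graph built so far the \emph{frame}. Finally, impose $A_i\prec_2B_i$ for every variable $i$.
\end{defn}

We need one known fact about blowups. The iterated blowup $H^m$ has vertex set $V(H)^m$, and three vertices form an edge if they agree before some coordinate and form an edge of $H$ in that coordinate. If $\cF$ is a finite family and $F$ is a subgraph of an iterated blowup of every member of $\cF$, then
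\begin{equation}\label{eq:blowup}
r(F,n)\le r(\cF,n)^{O(1)}.
\end{equation}
This is~\cite[Proposition 6.2]{FH}, extended to families in~\cite[Section 2]{CHNP}. If $H$ has an edge and $F$ has a homomorphism to $H^m$, then appending coordinates embeds $F$ in an iterated blowup of $H$.

\begin{lem}\label{lem:transfer}
Let $\Pi$ be a fixed scheme.
\begin{itemize}
\item[(a)] If $\Pi$ has no solution in $\phi$, then $G^+(\phi,\lambda)$ is $F_\Pi$-free for every $\lambda$.
\item[(b)] If every tame forward 3-graph on $\{0,1\}^D$ with no independent set of size $n$ realizes $\Pi$, then $r(F_\Pi,n)\le2^{D\log^{O(1)}n}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Consider a copy of $F_\Pi$ in $G^+(\phi,\lambda)$. By Lemma~\ref{lem:sound}, $A_i$ and $B_i$ are separated, so $\delta$ takes a constant value $\tau(i)$ on $A_i\times B_i$. If $i<j$, then $v,x_j\in A_i$, and so $\tau(j)=\delta(v,x_j)>\tau(i)$. For a link $(i,i';j)$ we have $\delta(y,z)=\delta(v,z)=\tau(j)$ and $\delta(v,w)=\tau(i)<\tau(j)$. Thus $wyz$ has base $yz$ and type $(\tau(i),\tau(j))$. Likewise $w'yz$ has base $yz$ and type $(\tau(i'),\tau(j))$. Both types have color $\lambda(yz)$, so $\tau$ is a solution.

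(b) For $e=1,2$, let $O_e$ be obtained from a single vertex $o$ by imposing $\{o\}\prec_e\{o\}$. Let $\cF$ be the finite family of homomorphic images of $F_\Pi$, $O_1$ and $O_2$. We check that $F_\Pi$ has a homomorphism to an iterated blowup of each $H\in\cF$. This is clear for images of $F_\Pi$. For the others, it suffices to find a set $Y$ that contains an edge and satisfies $Y\prec_2Y$, since the frame can then be mapped into $Y$.

If $\{o\}\prec_2\{o\}$ in $H$, take $Y=\{o\}\times V(H)$ in $H^2$. If $\{o\}\prec_1\{o\}$ in $H$, then $Y_0=\{o\}\times V(H)^2$ satisfies $Y_0\prec_1Y_0$ in $H^3$. Choose an edge $abc$ of $H$, and vertices $x,y,z$ of $H^3$ beginning with $oa,ob,oc$. This edge shows that $Y\prec_2Y$ for $Y=\{o\}\times\{c\}\times V(H)$.

By~\eqref{eq:blowup}, it now suffices to show that $r(\cF,n)\le2^{\kappa D}$, with $\kappa$ as in Lemma~\ref{lem:tree}. An $\cF$-free 3-graph $G$ has no loop. If it has $2^{\kappa D}$ vertices and no independent set of size $n$, then the subgraph given by Lemma~\ref{lem:tree} realizes $\Pi$ along some word $v$, with some map $\tau$. Send the vertex $v$ of the frame to this word, and send $x_i$ to a word first differing from $v$ at $\tau(i)$. For each link, send $(y,z)$ to the $(v,\tau(j))$-pair provided by the realization, and send $w,w'$ to the corresponding apexes. Then $A_i$ maps into $V_{u0}$ and $B_i$ into $V_{u1}$, where $u$ is the prefix of $v$ of length $\tau(i)$. The map therefore extends to a homomorphism from $F_\Pi$ to $G$, a contradiction.
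\end{proof}

\subsection{A scheme for each rational exponent}

For $e\in[\ell]$, define
\[
I_e=\{\lfloor g/\ell\rfloor:\ g\in\mathbb Z,\ ek\le g<(e+1)k\}\subseteq[k].
\]
Since $k\le\ell$, each $I_e$ is a singleton or a pair $\{r,r+1\}$. Since $\gcd(k,\ell)=1$, each of the $k-1$ such pairs occurs exactly once. The other $\ell-k+1$ sets are singletons.

\begin{lem}\label{lem:linear}
Let $T$ be a positive integer and $p>k\ell T^\ell$ a prime. There are matrices $M_d\in\FF_p^{k\times\ell}$, $d\in[T]$, such that for all distinct $d_0,\dots,d_{\ell-1}\in[T]$ the system
\begin{equation}\label{eq:system}
M_{d_e}\xi_r=0\quad\text{if }I_e=\{r\},\qquad M_{d_e}(\xi_r-\xi_{r+1})=0\quad\text{if }I_e=\{r,r+1\}
\end{equation}
in $\xi_0,\dots,\xi_{k-1}\in\FF_p^\ell$ has only the zero solution.
\end{lem}

\begin{proof}
The system has $k\ell$ scalar equations and unknowns, and its determinant is a polynomial of degree at most $k\ell$ in the matrix entries. If this polynomial is nonzero, then by the Schwartz--Zippel lemma random matrices fail with probability at most $T^\ell k\ell/p<1$.

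To see that it is nonzero, let the rows of $M_{d_e}$ pick out the coordinates $g\bmod\ell$ for $ek\le g<(e+1)k$. Fix a coordinate $c\in[\ell]$. For each $r\in[k]$, the row $g=r\ell+c$ says that $\xi_r(c)$ equals one of $0$, $\xi_{r-1}(c)$ and $\xi_{r+1}(c)$. The rows for $r$ and $r+1$ belong to different values of $e$, because $\ell\ge k$. Only one $I_e$ equals $\{r,r+1\}$, so $r$ and $r+1$ cannot refer to each other. Following these equalities from any $r$, we therefore move in one direction until we reach the value $0$. Hence all $\xi_r(c)$ vanish.
\end{proof}

\begin{defn}
Let $\Pi_0$ consist of two variables $i<i'$ and no links. The variables of $\Pi_{m+1}$ form the consecutive blocks
\[
\text{sources}\ <\ \Pi_m^{0}\ <\ j_0\ <\ \Pi_m^{1}\ <\ j_1\ <\ \cdots\ <\ \Pi_m^{\ell-1}\ <\ j_{\ell-1},
\]
where each $\Pi_m^e$ is a copy of $\Pi_m$, with its order and links. The sources are variables $a^g_r,b^g_r$ for $g,r\in[k]$, together with $\sigma_0,\dots,\sigma_k$, where we identify
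\[
a^g_g=\sigma_g\qquad\text{and}\qquad b^g_g=\sigma_{g+1}.
\]
The only order relation among sources is $\sigma_0<\sigma_k$. For all $g\in[k]$ and $e\in[\ell]$, we add the link $(a^g_r,b^g_r;j_e)$ if $I_e=\{r\}$, and the two links $(a^g_r,a^g_{r+1};j_e)$ and $(b^g_r,b^g_{r+1};j_e)$ if $I_e=\{r,r+1\}$.
\end{defn}

\begin{lem}\label{lem:nosolution}
For every integer $T\ge2$ and $L=T^{\ell^2}$, there is a coloring $\phi$ with $O(L^\theta)$ colors in which $\Pi_{\ell^2}$ has no solution.
\end{lem}

\begin{proof}
Choose a prime $p$ with $k\ell T^\ell<p\le2k\ell T^\ell$, matrices as in Lemma~\ref{lem:linear}, and an injection $\iota:[L]\to\FF_p^\ell$. Write the elements of $[L]$ in base $T$. For $i<j$, let $d$ be the digit of $j$ in the most significant place where $i$ and $j$ differ, and put
\[
\phi(i,j)=M_d\,\iota(i).
\]
This uses at most $p^k=O(T^{k\ell})=O(L^\theta)$ colors.

We show by induction on $m\le\ell^2$ that $\Pi_m$ has no solution inside an interval $[cT^m,(c+1)T^m)$ with $c$ an integer. This is clear for $m=0$. Suppose $\tau$ solves $\Pi_{m+1}$ inside such an interval of length $T^{m+1}$, and divide the interval into $T$ pieces of length $T^m$. By induction, the image of each $\Pi_m^e$ meets at least two pieces. So the $\tau(j_e)$ lie in distinct pieces, all later than every piece containing the image of a source. Hence there are distinct digits $d_e$ such that $\phi(\tau(i),\tau(j_e))=M_{d_e}\iota(\tau(i))$ for every source $i$.

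For each $g$, the links now say that the vectors $\xi_r=\iota(\tau(a^g_r))-\iota(\tau(b^g_r))$ satisfy~\eqref{eq:system}. In particular $\xi_g=0$, that is, $\tau(\sigma_g)=\tau(\sigma_{g+1})$. It follows that $\tau(\sigma_0)=\tau(\sigma_k)$, contradicting $\sigma_0<\sigma_k$.
\end{proof}

\begin{lem}\label{lem:realize}
For each fixed $m$ there is $D_m\le n^\gamma\log^{O(1)}n$ such that every tame forward 3-graph on $\{0,1\}^{D_m}$ with no independent set of size $n$ realizes $\Pi_m$.
\end{lem}

\begin{proof}
We use induction on $m$, starting with $D_0=2$. For the inductive step, put
\[
\eta=\frac1{3600h^2},\qquad R=\frac{4\ell}\eta,\qquad t=R\lceil n^\gamma h^{3\ell+3}\rceil,\qquad s=\lceil n^{1-\gamma}\rceil,
\]
and define $D=6th$ and $\eps=t/(640hs)$ as in Lemma~\ref{lem:key}. Then $ts\ge n$ and $t^2/25=4\eta D^2$, while $1/\eps=O(n^{1-2\gamma})=O(n^{\gamma\theta})$. Let $D_{m+1}=RD_m+D$, and let $G$ be a tame forward 3-graph on $\{0,1\}^{D_{m+1}}$ with no independent set of size $n$.

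\medskip\noindent\textbf{Step 1: reserving copies of $\Pi_m$.} Given a word $w$ of length at most $D_{m+1}-D_m$, apply the inductive hypothesis to the vertices $wu0\cdots0$ with $u\in\{0,1\}^{D_m}$. This gives a word $u(w)$ such that $G$ realizes $\Pi_m$ along every word beginning with $wu(w)$, using only the positions occupied by $u(w)$.

Consider the vertices $u^1f^1u^2f^2\cdots u^Rf^R$, where each \emph{segment} $f^i$ is an arbitrary word of length $D/R$, and $u^i=u(w)$ for the prefix $w$ preceding it. Identify such a vertex with $f^1\cdots f^R$. These vertices induce a tame forward 3-graph $G'$ on $\{0,1\}^D$. We view its positions as positions of $G$. It suffices to realize the sources and the $j_e$ in $G'$, with their links, so that the $j_e$ lie in distinct segments that are all later than the segments of the sources. Indeed, $\Pi_m^e$ can then be realized in the word $u^i$ just before the segment of $j_e$.

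\medskip\noindent\textbf{Step 2: choosing the $j_e$.} By Lemma~\ref{lem:key}, a random vertex $v$ of $G'$ has more than $4\eta D^2$ pairs $(i,j)$ that are $\eps$-heavy, in expectation. At most $D^2/R\le\eta D^2$ pairs lie within a segment, and whether $(i,j)$ is heavy depends only on the digits of $v$ before position $j$. So we may fix $v$ having at least $\eta D^2$ heavy pairs $(i,j)$ with $v_j=0$ and with $i,j$ in different segments.

At least $\eta D/2$ values of $i$ have at least $\eta D/2$ such partners $j$. Since $\ell D/R=\eta D/4$, each of these $i$ has at least $(\eta D/4)^\ell$ ordered $\ell$-tuples of partners in distinct segments. By averaging, there are positions $j_0<\dots<j_{\ell-1}$ in distinct segments that are partners of every element of a set $S$ with
\[
|S|\ge(\eta/4)^{\ell+1}D=\Omega(n^\gamma h^{\ell+1}).
\]
Because $G'$ is forward, $v_i=0$ for every $i\in S$.

\medskip\noindent\textbf{Step 3: choosing the sources.} Let $Q=\lceil\eps^{-1}\ln(2D)\rceil=O(hn^{\gamma\theta})$. For each $e$, choose $Q$ independent random $(v,j_e)$-pairs. A given $i\in S$ is seen by none of them with probability at most $1/(2D)$. So there is a coloring $\chi_e$ of $S$ with $Q$ colors such that, for each color class, a single $(v,j_e)$-pair sees all of its elements. Since $\theta\ell=k$, we have
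\begin{equation}\label{eq:count}
|S|^k/Q^\ell=\Omega(h).
\end{equation}

Call $(a_0,\dots,a_{k-1})\in S^k$ a \emph{walk} if $\chi_e(a_r)=\chi_e(a_{r+1})$ whenever $I_e=\{r,r+1\}$. To count walks, repeatedly delete any color class of any $\chi_e$ that has fewer than $|S|/(2\ell Q)$ remaining elements. At least half of $S$ survives. Choosing entries one at a time from the survivors gives at least $(|S|/2)(|S|/(2\ell Q))^{k-1}$ walks. By~\eqref{eq:count}, this exceeds $Q^{\ell-k+1}$. Hence there are distinct walks $(a_r)$ and $(b_r)$ such that $\chi_e(a_r)=\chi_e(b_r)$ whenever $I_e=\{r\}$. Exchanging the walks if necessary, we have $a_g<b_g$ for some $g$.

Send $a^g_r$ to $a_r$ and $b^g_r$ to $b_r$ for all $r$. For $g'<g$, send all of the variables $a^{g'}_r,b^{g'}_r$ to $a_g$. For $g'>g$, send all of them to $b_g$. This respects the identifications and sends $\sigma_0$ and $\sigma_k$ to $a_g<b_g$. The two sources of each link with last entry $j_e$ receive positions of the same color under $\chi_e$. So we have the realization required in Step~1.
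\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F=F_\Pi$ with $\Pi=\Pi_{\ell^2}$. Lemmas~\ref{lem:realize} and~\ref{lem:transfer}(b) give $r(F,n)\le2^{n^\gamma\log^{O(1)}n}$.

For every $L=T^{\ell^2}$, Lemmas~\ref{lem:nosolution}, \ref{lem:transfer}(a) and~\ref{lem:random}(b) give an $F$-free 3-graph on $2^L$ vertices with no independent set of size $C'L^{2+\theta}$, where $C'$ depends only on $\gamma$. Taking the largest $T$ for which $C'L^{2+\theta}\le n$ gives $L=\Omega(n^\gamma)$. Hence $r(F,n)\ge2^{\Omega(n^\gamma)}$.
\end{proof}

\section{Concluding Remarks}

For $t\ge3$, the \emph{chain} $\mathrm{CH}_t$ has edges $a_ib_ia_{i+1}$ and $a_ib_ib_{i+1}$, with indices modulo $t$. It was shown in~\cite{CHNP} that $r(\mathrm{CH}_t,n)\ge2^{\Omega(n^{1/5})}$. Our construction improves this to
\[
r(\mathrm{CH}_t,n)\ge2^{\Omega(n^{1/3})}.
\]
Indeed, consider $G^+(\phi,\lambda)$ with $\phi(i,j)=i$. If a pair has longest common prefix $u$, then by Lemma~\ref{lem:nbhd} its neighborhood lies in $V_{u0}$ or in a subtree after $V_u$. Order prefixes lexicographically, with each word preceding its extensions. In a chain, the longest common prefixes of the pairs $a_ib_i$ would increase strictly around a cycle, which is impossible. Lemma~\ref{lem:random}(b) with $q=L$ gives the bound.

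The 3-graph $J$ has two tight components, both tripartite, and the smaller has two edges. When the smaller is a single edge and the larger is tripartite, the growth is polynomial or $n^{\Theta(\log n)}$ by~\cite{HNPV}. Thus the classification of 3-graphs with two tight components, Problem~1 of~\cite{HNPV}, must include the exponent $1/2$ in the very next case. That classification remains open.

The endpoints of the interval in Theorem~\ref{thm:main} correspond to $q=L$ and $q=1$ in Lemma~\ref{lem:random}(b), so exponents outside it would require a different construction.

\begin{prob}
For which real $\gamma\in(0,1)$ is there a 3-graph $F$ with $r(F,n)=2^{n^{\gamma+o(1)}}$? In particular, can $\gamma$ be irrational, or smaller than $1/3$?
\end{prob}

\end{document}
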